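\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,epigraph}
\DeclareMathOperator{\Bd}{Bd}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\C}{\ensuremath{\mathcal C}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\begin{document}
\title{Time machine: which loops are unavoidable?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\epigraph{``I do not mean to ask you to accept anything without
reasonable ground for it.''}{H. G. Wells \cite{Wells}}

\noindent The manufacture of a time machine became a problem of general
relativity in 1988, when Morris, Thorne, and Yurtsever proposed to make
one from a wormhole \cite{MTY}. Every such proposal meets the same
difficulty. The builders control only some region $U$, and beyond a
Cauchy horizon the field equations do not single out one continuation
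of it. So the builders can take credit for a \emph{loop} (a closed
causal curve) only if loops occur in \emph{every} maximal extension of
$U$ that the laws of physics allow.

Take, for example, the Misner cylinder $ds^2=-2\,dt\,d\psi-t\,d\psi^2$.
Its lower half $t<0$ is globally hyperbolic, while the circles
$t=\mathrm{const}\ge0$ are loops. These loops are not forced by the
lower half, since they can be unwound by cutting the cylinder and
gluing on further copies of it \cite{K02}. Krasnikov's account of the
subject \cite{K03} ends with his general theorem to this effect. Its
precise form is the following \cite{K02,K18}: for any local condition
\C, every spacetime $U$ obeying \C\ has an extension which is maximal
among those obeying \C\ and in which \emph{all loops lie in the
chronological past $I^-(U)$}.\footnote{Locality must be understood as
in the definition below. For the notion used originally there is a
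counterexample \cite{Man11}.}

The exception made for the past cannot simply be dropped. Manchak
observed that if one removes a point from the only loop of a maximal
spacetime, then the only way to extend the result is to restore the
loop \cite{Man21,Sb24}. More recently Andr\'eka, Madar\'asz, Manchak,
N\'emeti, and Sz\'ekely \cite{AMMNS}, answering a question of Geroch
\cite{Ger70}, removed a fractal from the time-rolled Minkowski space
and obtained an extendible spacetime without timelike loops, every
proper extension of which has them.

There is a wide gap between the theorem and these examples. In the
examples the unavoidable loops run through $U$ itself. The theorem
allows loops anywhere in $I^-(U)$, and this past is taken \emph{in the
extension}: it may be much larger than $U$, and the proof in \cite{K02}
begins by making it as large as possible. Can $U$ force a loop that
stays away from $U$? And can a globally hyperbolic $U$ force any loop
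at all? (For the `locally causally convex' spacetimes of \cite{K02} no
new loops are needed. But, as is noted there, a globally hyperbolic
spacetime need not belong to that class.) We shall show that the answer
to both questions is no.

Let us fix the terms. A \emph{spacetime} is a smooth, connected,
Hausdorff, time-oriented Lorentzian manifold of dimension $n\ge2$; it
is automatically second countable \cite{Ger68}. An \emph{extension} of
$U$ is a spacetime containing $U$ as an open subset, and it is
\emph{proper} if it differs from $U$. An isometry-invariant condition
\C\ is \emph{local} if, for any spacetime and any cover of it by
connected open sets, \C\ holds in the spacetime exactly when it holds
in each member of the cover. Examples are the vacuum equations, the
pointwise energy conditions, and the trivial condition. We fix a local
\C\ and speak of \C-spacetimes and \C-extensions. A \C-spacetime is
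\emph{\C-maximal} if it has no proper \C-extension. A \emph{temporal
function} is a smooth function with past-directed timelike gradient;
its existence is equivalent to stable causality. For standard causality
theory see \cite{ON,Min19}.

\begin{theorem}\label{t:gen}
Every \C-spacetime $U$ has a \C-maximal \C-extension $M$ such that
\begin{itemize}
\item[(a)] every loop in $M$ meets $\Int\overline U$;
\item[(b)] $M\setminus\overline U$ has a temporal function.
\end{itemize}
\end{theorem}

This contains Krasnikov's theorem. Indeed, if $p\in\Int\overline U$,
then both $I^+(p)$ and $I^-(p)$ meet $U$, so by (a) all loops lie in
$I^-(U)\cap I^+(U)$. But (a) says much more: every loop must actually
visit $U$, or at least a region in which $U$ is dense. In particular,
an event $p$ lying on a timelike loop lies on a timelike loop through
$U$ itself, because the open set $I^+(p)\cap I^-(p)$ meets
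$\overline U$.

Recall that a spacetime is \emph{future (past) distinguishing} if
different events have different chronological futures (pasts). It is
\emph{weakly distinguishing} if different events never share both the
future and the past. The last property is weaker than either of the
first two and stronger than the absence of loops \cite{Min08}.

\begin{theorem}\label{t:gh}
Every globally hyperbolic \C-spacetime $U$ has a \C-maximal
\C-extension $M$ with no loops at all. Moreover, $M$ can be chosen
weakly distinguishing and such that no causal curve leaves $U$ and
returns to it.
\end{theorem}

Nothing is assumed here about the extendibility of $U$ to the past.
The theorem is also optimal in terms of the causal ladder: its
hypothesis cannot be lowered by one rung, and its conclusion cannot be
raised by one.

\begin{theorem}\label{t:sharp}
In four dimensions there exist
\begin{itemize}
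\item[(a)] a causally simple spacetime whose only \C-maximal
\C-extension contains loops;
\item[(b)] a globally hyperbolic spacetime none of whose \C-maximal
\C-extensions is future distinguishing or past distinguishing.
\end{itemize}
In each case \C\ may be any local condition obeyed by that spacetime.
\end{theorem}

The loops in example (a) miss the original spacetime altogether. Hence
$\Int\overline U$ cannot be replaced by $U$ in Theorem~\ref{t:gen}.

\bigskip
How can one make a spacetime maximal without losing control of its
causal structure? The plan is to add small causally trivial
neighbourhoods to $U$ for as long as the added parts do not link up
with one another. The result $V$ is usually still extendible. We then
place branching singularities in the added parts, so densely that no
further extension is possible, much as one gives an analytic function a
natural boundary. The tools are known. Growing a spacetime by small
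neighbourhoods is used in \cite{K02}, gluing along discs is standard
surgery (see, e.g., \cite{K09}), and the metric on the frame bundle is
due to Schmidt \cite{Sch}. The new ingredient is the following
proposition.

Let $V'$ be an extension of $V$. We say that a set $F\subset V$
\emph{leaks} in $V'$ if there is a Lipschitz curve $c\colon[0,1]\to V'$
with $c([0,1))\subset F$ and $c(1)\notin V$.

\begin{proposition}
Let $V$ be a \C-spacetime, $G\subset V$ an open set, and $F$ its
closure in $V$. Suppose that $F$ leaks in every proper \C-extension of
$V$. Then there are a \C-maximal \C-spacetime $M$, a local isometry
$\pi\colon M\to V$, and a set $Z\subset G$, closed in $V$, such that
$\pi$ maps $\pi^{-1}(V\setminus Z)$ bijectively onto $V\setminus Z$.
\end{proposition}

We first construct $M$, then prove three lemmas about its possible
extensions, and finally show that it is \C-maximal.

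To decide where the singularities should go, consider the bundle $L(V)$
of linear frames with Schmidt's Riemannian metric. The squared length
of a tangent vector is the sum of the squares of the components of the
canonical form and of the connection form on that vector. A local
isometry of spacetimes induces a local isometry of these metrics. Take
all open balls in $L(V)$ with rational radii and with centres in a
fixed countable dense set, and let $T_1,T_2,\dots$ be their projections
to $V$. These sets are open. Let $K_1\subset K_2\subset\dots$ be
compact sets whose interiors cover $V$, and put
\[
\mathcal J=\{j\colon\ T_j\cap G\text{ lies in no compact subset of }V\}.
\]
For $j\in\mathcal J$ choose distinct points
$p_j\in(T_j\cap G)\setminus K_j$. They have no accumulation point in
$V$.

Near $p_j$ fix normal coordinates $x^\mu$, with $x^0$ a temporal
function, and a future-directed unit timelike field $e_j$. Choose open
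coordinate balls $B_j$ centred at $p_j$ and so small that
\begin{itemize}
\item[(i)] their closures are compact, are pairwise disjoint, lie in
$G$, and form a locally finite family in $V$;
\item[(ii)] $\overline{B_j}$ lies in a convex coordinate ball
$\hat B_j$ in which $\sum_\mu(x^\mu)^2$ is strictly convex along
geodesics;
\item[(iii)] every null geodesic that starts in $B_j$ with a velocity
$w$ satisfying $|g(w,e_j)|=1$ reaches $\Bd B_j$ at an affine parameter
less than $1/j$.
\end{itemize}
Condition (iii) can be met because such velocities, taken over a fixed
compact neighbourhood of $p_j$, form a compact set. The geodesics
therefore exist on a common parameter interval, on which $|dx^0/ds|$ is
bounded away from zero. Put $Z=\bigcup_j\overline{B_j}$.

By a \emph{disc} we mean a closed round $(n-1)$-ball in a level set of
$x^0$, and by its \emph{edge} the bounding $(n-2)$-sphere. In $B_j$
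choose a disc $D_j$ whose edge contains $p_j$. In $B_j\setminus D_j$
choose disjoint discs $D_{j1},D_{j2},\dots$, locally finite in $B_j$,
whose edges accumulate at every point of $\Bd B_j$. (Take a sequence
whose set of accumulation points is $\Bd B_j$ and put a sufficiently
small disc at each term.)

Now take $V$ and, for every $j\in\mathcal J$, two additional copies
$B_j',B_j''$ of $B_j$. Cut $V$, $B_j'$, and $B_j''$ along $D_j$,
discard the edges, and glue the upper bank of each of the three cuts to
the lower bank of the next, in cyclic order. Then cut $B_j'$ and
$B_j''$, but not $V$, along every $D_{jk}$. Discard the edges of these
cuts and glue the upper bank in either copy to the lower bank in the
other. Call the result $M$, and let $\pi\colon M\to V$ be the natural
projection.

The map $\pi$ is a local isometry, and different points of one fibre
have disjoint neighbourhoods, so $M$ is Hausdorff. It is connected,
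because a locally finite family of disjoint discs does not separate a
connected manifold. Since \C\ is local, $M$ is a \C-spacetime. The
following properties are read off the construction.
\begin{itemize}
\item Each fibre of $\pi$ has at most three points. Over $V\setminus Z$
it has exactly one, and over $p_j$ it has none.
\item Let $\Sigma$ be the union of all the edges and all the spheres
$\Bd B_j$. It is closed, and over a small neighbourhood of any point
outside $\Sigma$ the map $\pi$ is a trivial finite covering.
\item The \emph{main sheet} $S=V\setminus\bigcup_jD_j$ is an open
subset of $M$. Its complement is the union of the \emph{caps}
$Y_j=\pi^{-1}(\overline{B_j})\setminus S$, which are closed in $M$. A
curve can enter or leave $Y_j$ only over $D_j$. The cap $Y_j$ has no
points over $\Bd B_j$ or over the edges.
\end{itemize}
In the three lemmas $M'$ is an arbitrary extension of $M$.

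\begin{lemma}\label{l:geo}
Let $x\in M$ and $v\in T_xM$. Suppose that the geodesics
$\gamma(s)=\exp_x(sv)$ in $M'$ and
$\bar\gamma(s)=\exp_{\pi(x)}(s\,d\pi\,v)$ in $V$ both exist for
$0\le s\le1$. Then $\gamma$ lies in $M$ and
$\pi\circ\gamma=\bar\gamma$.
\end{lemma}
\begin{proof}
As long as $\gamma$ stays in $M$ it projects to $\bar\gamma$. So if the
lemma is false we may assume, after rescaling $v$, that
$\gamma([0,1))\subset M$ and $\gamma(1)\notin M$. Put
$z=\bar\gamma(1)$. As $\gamma|_{[0,1)}$ has no endpoint in $M$, one of
two cases occurs.

\emph{Case A.} The point $z$ lies on an edge $E$, and for a small
convex neighbourhood $N$ of $z$ the tail of $\gamma$ lies in an open
set $\tilde N\subset M$ that covers $N\setminus E$ two or three times,
the sheets being permuted cyclically by a turn around $E$.

Take $q=\gamma(s_0)$ with $\gamma([s_0,1))\subset\tilde N$. The map
\[
\Phi=\exp_q\circ\,(d\pi_q)^{-1}\circ\exp_{\pi(q)}^{-1},
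\]
with $\exp_q$ taken in $M'$ and $\exp^{-1}_{\pi(q)}$ in $N$, is defined
and smooth near $z$. Choose a ball $N'\subset N$ around $z$ on which
$\Phi$ is defined and in which $E$ is a coordinate plane of codimension
two. The part $\tilde N'$ of $\tilde N$ lying over $N'$ is connected.

Call $\xi\in N'$ \emph{good} if the geodesic segment in $N$ from
$\pi(q)$ to $\xi$ misses $E$. The good points form an open set. They
are also dense, because the other points lie on geodesics joining
$\pi(q)$ to $E$, and hence in a smooth image of an $(n-1)$-manifold.
For a good $\xi$ the segment lifts to $\tilde N$ starting from $q$, so
$\Phi(\xi)\in\tilde N'$ and $\pi(\Phi(\xi))=\xi$. Thus $\Phi^*g=g$ at
the good points, and by continuity on all of $N'$.

We now have two local isometries $\tilde N'\to M'$, namely
$\Phi\circ\pi$ and the inclusion. They agree on the image of the good
points under $\Phi$, which is a nonempty open set. Since $\tilde N'$ is
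connected, they agree everywhere \cite[Prop.~3.62]{ON}. This is
impossible, because the inclusion is injective and $\pi|_{\tilde N'}$
is not.

\emph{Case B.} The point $z$ lies on $\Bd B_j$ and the tail of $\gamma$
lies in $Y_j$.

Take $q=\gamma(s_0)$ on this tail, so late that $\bar\gamma([s_0,1])$
misses $D_j$. If $\xi\in B_j$ is close enough to $z$, the geodesic
segment in $\hat B_j$ from $\pi(q)$ to $\xi$ also misses $D_j$, and the
geodesic of $M'$ leaving $q$ with the corresponding velocity exists on
the same parameter interval. By (ii) the segment lies in $B_j$. Choose
such a $\xi$ on the edge of some $D_{jk}$. While the geodesic from $q$
stays in $M$ it stays in $Y_j$, and $Y_j$ has no point over $\xi$. So
this geodesic leaves $M$, and it first does so over a point of $B_j$.
That is Case A, which has been excluded.
\end{proof}

The singularities are thus out of reach of geodesics. In Lorentzian
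geometry more is needed, because a sequence might converge in $M'$
while being boosted without bound relative to $V$.

\begin{lemma}\label{l:seq}
If $x_k\in M$, $x_k\to y$ in $M'$, and $\pi(x_k)\to z$ in $V$, then
$y\in M$.
\end{lemma}
\begin{proof}
Fix orthonormal frame fields near $y$ and near $z$, and identify
vectors with their components. Then $(d\pi_{x_k})^{-1}$ is a Lorentz
matrix $\Lambda_k$. Passing to a subsequence, we may assume that the
Euclidean norms $\|\Lambda_k\|$ are bounded or tend to infinity.

Suppose they are bounded. The vectors $w_k=\exp_{\pi(x_k)}^{-1}(z)$
tend to zero, and so do $\Lambda_kw_k$. Hence the points
$\exp_{x_k}(\Lambda_kw_k)$ tend to $y$. By Lemma~\ref{l:geo} they
belong to the finite set $\pi^{-1}(z)$, so $y$ belongs to it too.

Suppose $\|\Lambda_k\|\to\infty$. A Lorentz matrix and its inverse have
the same norm, so there are vectors $w_k$ of Euclidean length one with
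$\Lambda_kw_k\to0$. We may assume that $w_k\to w\ne0$. This vector is
null, since $g(w_k,w_k)=g(\Lambda_kw_k,\Lambda_kw_k)\to0$. A null
geodesic in $\hat B_j$ meets $\Bd B_j$ at most twice and each disc at
most once. Therefore we can fix a small $s$ with
$z'=\exp_z(sw)\notin\Sigma$. The points
$x_k'=\exp_{x_k}(s\Lambda_kw_k)$ tend to $y$. By Lemma~\ref{l:geo} they
lie in $M$ for large $k$, and $\pi(x_k')\to z'$. Near $z'$ the map
$\pi$ is a finite covering, so a subsequence of $x_k'$ converges in
$M$. Its limit is $y$, because $M'$ is Hausdorff.
\end{proof}

\begin{lemma}\label{l:caps}
The union of the caps is closed in $M'$.
\end{lemma}
\begin{proof}
Each $Y_j$ is closed in $M$ and projects into a compact set, so by
Lemma~\ref{l:seq} it is closed in $M'$. It remains to rule out a
sequence $x_k\in Y_{j_k}$, with $j_k\to\infty$, that converges to some
$y\in M'$.

Let $e'$ be a future-directed unit timelike field near $y$. At $x_k$
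write $e'=e\cosh\theta+u\sinh\theta$, where $e$ is the lift of
$e_{j_k}$, $u$ is a unit vector orthogonal to $e$, and $\theta\ge0$.
The null vector $w_k=e+u$ satisfies
\[
-g(w_k,e)=1,\qquad 0<-g(w_k,e')=\cosh\theta-\sinh\theta\le1 .
\]
By the second relation the $w_k$ lie in a compact subset of $TM'$, so
the geodesics $\gamma_k(s)=\exp_{x_k}(sw_k)$ exist on a common interval
$|s|\le\delta$. Take $k$ with $1/j_k<\delta$ and write $j=j_k$. By the
first relation and (iii), the corresponding geodesic of $V$ reaches
$\Bd B_j$ in both directions within that interval. By
Lemma~\ref{l:geo}, $\gamma_k$ lies in $M$ up to and including the first
such moment in each direction. Since $Y_j$ has no points over
$\Bd B_j$, both halves of $\gamma_k$ pass from the cap to the main
sheet.

But $x^0$ is strictly monotone along the projection of $\gamma_k$,
which therefore meets $D_j$ at most once. If $\pi(x_k)\notin D_j$, one
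half never passes over $D_j$ and so cannot leave the cap. If
$\pi(x_k)\in D_j$, at least one of the two banks glued at $x_k$ belongs
to $B_j'$ or $B_j''$, and the half that starts on this side cannot
leave the cap. Either way we have a contradiction.
\end{proof}

\begin{proof}[Proof of the Proposition]
Only the \C-maximality of $M$ remains to be shown. Suppose that $M'$ is
a proper \C-extension. By Lemma~\ref{l:caps} a point of $\Bd M$ has a
connected open neighbourhood $O\subset M'$ that misses all the caps.
Then $O\cap M$ lies in the main sheet, so it is also an open subset of
$V$. Glue $O$ to $V$ along this subset. By Lemma~\ref{l:seq} no
sequence in $O\cap M$ converges both in $V$ and to a point of
$O\setminus M$. The result $V'$ is therefore Hausdorff, and it is a
proper \C-extension of $V$.

By hypothesis $F$ leaks in $V'$ along some curve $c$. Discarding an
initial part of $c$, we may assume that it lies in $O$, so that
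\[
c([0,1))\subset F\cap S,\qquad c(1)\in O\setminus M .
\]
We may also assume that it lies in the domain of a smooth frame field.
This field lifts $c$ to a curve $\hat c$ of finite length in $L(M')$.
Choose a rational $r>0$ such that the closed ball $\beta\subset L(M')$
of radius $3r$ about $\hat c(1)$ is compact. Discard a further initial
part, so that the length of $\hat c$ is less than $r/2$.

Viewed in $L(V)$, the curve $\hat c|_{[0,1)}$ lies in one of our
countably many balls, of radius $r$. Let $T_j$ be the projection of
that ball. Since $T_j$ is open and $F=\overline G$, the closure of
$T_j\cap G$ in $V$ contains $c([0,1))$. This closure is not compact,
since otherwise it would contain $c(1)$. So $j\in\mathcal J$, and there
is a path $\sigma\colon[0,1]\to L(V)$ of length less than $2r$ from
$\hat c(0)$ to a frame at $p_j$.

Lift $\sigma$ to $L(M)$, starting from $\hat c(0)$ on the main sheet.
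Since $p_j\notin\pi(M)$, the maximal lift is defined on a half-open
interval $[0,a)$ with $a\le1$. Its length is less than $2r$, so it
stays in $\beta$ and converges in $L(M')$ as $s\to a$. By
Lemma~\ref{l:seq} the base point of the limit lies in $M$. The lift
therefore extends to $[0,a]$, contrary to its maximality.
\end{proof}

\bigskip
It remains to prepare a suitable $V$. For an extension $V$ of $U$ put
\[
G(V)=V\setminus\overline U,\qquad
F(V)=\overline{G(V)}=V\setminus\Int\overline U,
\]
with closures and interiors taken in $V$. Membership in these sets is
decided locally, so $F(V')\cap V=F(V)$ for any extension $V'$ of $V$.

\begin{proof}[Proof of Theorem~\ref{t:gen}]
By a \emph{step} from $V$ we mean a proper \C-extension $V\cup N$ such
that $N$ is an open set carrying a temporal function and $F(V)$ does
not leak in $V\cup N$. Put $V_0=U$. Let
$V_{\alpha+1}=V_\alpha\cup N_\alpha$ be a step from $V_\alpha$ whenever
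there is one, and take unions at limit ordinals. The union of an
increasing chain of \C-spacetimes is a \C-spacetime. The process stops
at a countable ordinal, for otherwise $V_{\omega_1}$ would be a
spacetime with an open cover having no countable subcover. Let $V$ be
the last term.

The set $F(V)$ leaks in every proper \C-extension $V'$ of $V$. Indeed,
a point of $\Bd V$ has a connected neighbourhood $N\subset V'$ with a
temporal function. Since $V\cup N$ is not a step, $F(V)$ leaks in it.

Next, every Lipschitz curve $c\colon[0,1]\to F(V)$ lies in a single
layer $V_{\alpha+1}\setminus V_\alpha$. To see this, take the least
ordinal $\delta$ with $c\subset V_\delta$. It is not zero, since
$F(U)=\varnothing$, and it is not a limit ordinal, since $c$ is
compact. So $\delta=\alpha+1$. If $c$ met $V_\alpha$, then along a
subarc of $c$, perhaps reversed, $F(V_\alpha)$ would leak in
$V_{\alpha+1}$. This is excluded by the definition of a step.

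The layers are disjoint, and each lies in a set $N_\alpha$ with a
temporal function. Hence $F(V)$ contains no loops. Also, each connected
component of the open set $G(V)$ lies in one layer, so $G(V)$ has a
temporal function.

Apply the Proposition with $G=G(V)$, and identify the open set
$V\setminus Z$ with its preimage in $M$. This set contains the closure
of $U$ in $V$. So $M$ is an extension of $U$, and by the continuity of
$\pi$ the closure of $U$ in $M$ is the same as in $V$. Thus $\pi$ maps
$M\setminus\Int\overline U$ into $F(V)$ and $M\setminus\overline U$
into $G(V)$. A local isometry takes loops to loops, which gives (a). It
pulls temporal functions back to temporal functions, which gives (b).
\end{proof}

If $U$ is globally hyperbolic, the steps can be made so that causal
curves pass through the boundary of $U$ in one direction only. We use
the following result of Sbierski
\cite[Prop.~2.2 and its proof]{Sb18}. \emph{Let $U$ be globally
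hyperbolic and let $p\notin U$ be, in some extension, the future
endpoint of a timelike curve in $U$. Then $p$ has a coordinate
neighbourhood
$N=(-\varepsilon_0,\varepsilon_0)\times(-\varepsilon_1,\varepsilon_1)^{n-1}$,
with $x^0$ increasing to the future and with metric components as close
to the Minkowskian ones as we wish, in which $p$ lies on the graph
$\Gamma=\{x^0=f(x^1,\dots,x^{n-1})\}$ of a Lipschitz function with
values in $(-\varepsilon_0,\varepsilon_0)$. The graph is achronal in
$N$, and}
\[
N^-=\{x^0<f\}\subset U,\qquad \Gamma\subset\Bd U .
\]
We take the metric so close to the Minkowskian one that $x^0$ is
temporal and $\partial_0$ is timelike, and we call such an $N$ a
\emph{box}.

\begin{proof}[Proof of Theorem~\ref{t:gh}]
Repeat the recursion above, but allow only \C-extensions $V\cup N$ in
which $N$ is a box with $N\cap V=N^-$, and their time-reversed
counterparts. These are steps, because $N\cap V\subset U$ is disjoint
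from $F(V)$. Call the added set $N\setminus N^-$ a \emph{future piece},
and in the time-reversed case a \emph{past piece}. Let $V$ be the last
term.

The closed set $V\setminus U$ is the disjoint union of the pieces. Each
piece is relatively open in it, and hence each is closed in $V$. Each
is the closure of its interior, so $F(V)=V\setminus U$.

A future-directed causal curve that starts in a future piece stays
there. Otherwise, the piece being closed, some part of the curve would
run within the box from a point $a\notin N^-$ to a point $b\in N^-$.
Adding the $x^0$-segments from $\Gamma$ up to $a$ and from $b$ up to
$\Gamma$, we would contradict the achronality of $\Gamma$. Likewise, a
past-directed causal curve that starts in a past piece stays there.
Consequently
\begin{equation}\label{eq:order}\tag{$*$}
\parbox{0.8\textwidth}{a future-directed causal curve in $V$ visits at
most one past piece, then $U$, then at most one future piece, and never
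returns to a set it has left (any of the three stages may be absent).}
\end{equation}

We claim that $F(V)$ leaks in every proper \C-extension $V'$. Suppose
it does not leak in $V'$. Some timelike curve in $V$ has an endpoint
$p\in V'\setminus V$. (Take $y\in\Bd V$ and $a\in I^-(y)$. If $a\in V$,
follow a timelike curve from $a$ towards $y$. If not, follow one from a
point of $V\cap I^+(a)$ back towards $a$.) By symmetry, let $p$ be a
future endpoint. By \eqref{eq:order} the tail of the curve lies in $U$
or in one piece, and the latter would be a leak. So the tail lies in
$U$, and there is a box $N\subset V'$ around $p$.

The graph $\Gamma$ of this box misses $U$, so
$\Gamma\cap V\subset F(V)$. Every point of $\Gamma$ is joined to
$p\notin V$ by a Lipschitz curve in $\Gamma$. Since there is no leak,
$\Gamma\cap V=\varnothing$. Now glue a copy of $N$ to $V$ along $N^-$
only. A sequence in $N^-$ that converges to a point of $N\setminus N^-$
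converges to a point of $\Gamma$, and so has no limit in $V$. The
result is therefore Hausdorff and is an allowed step from $V$. This
contradiction proves the claim.

Let $M$ be given by the Proposition with $G=G(V)$. As before, it is a
\C-maximal \C-extension of $U$. Statement \eqref{eq:order} holds in $M$
with the pieces replaced by their preimages, so no causal curve returns
to $U$. The preimage $X$ of a piece is closed. It lies in the preimage
$\tilde N$ of the corresponding box, which is open and has the temporal
function $x^0\circ\pi$. A loop would have to lie in $U$ or in one such
$X$, so $M$ has no loops.

Finally, let $I^+(a)=I^+(b)$ and $I^-(a)=I^-(b)$. Suppose that $a$ lies
in the preimage $X$ of a future piece. Then
$b\in\overline{I^+(a)}\subset X$, and the futures of $a$ and $b$ in $M$
are the same as their futures in $\tilde N$. Stable causality implies
future distinction, so $a=b$. The same argument applies to a past
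piece, and with $a$ and $b$ interchanged. If both points lie in $U$,
then their futures in $U$ are $I^+(a)\cap U=I^+(b)\cap U$, and $a=b$
because $U$ is globally hyperbolic.
\end{proof}

\bigskip
Would causal simplicity (no loops, and a closed causal relation) have
sufficed in Theorem~\ref{t:gh}? Removing a set from a spacetime usually
destroys closedness, because the null geodesics through that set are
limits of causal curves. In the next example the ends of every such
geodesic are also joined by another causal curve, which winds around
the spacetime many times.

\begin{proof}[Proof of Theorem~\ref{t:sharp}(a)]
Let $P$ be $\mathbb R^4$ with the plane-wave metric
\[
ds^2=-2\,du\,dv+|x|^2du^2+|dx|^2,\qquad x\in\mathbb R^2,
\]
and with $\partial_v$ future-directed. Let $R$ be the rotation of
$\mathbb R^2$ through a right angle, and let $Q$ be the quotient of $P$
by the isometry $\varphi(u,v,x)=(u+1,v,Rx)$. The curves $x=0$,
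$v=\mathrm{const}$ are null loops in $Q$. Our example is
$U=Q\setminus\{x=0\}$.

The space $P$ is symmetric \cite{CW} and hence homogeneous, so $Q$
obeys every local condition that $U$ obeys. The geodesic equations are
\begin{equation}\label{eq:geod}
\dot u=\lambda=\mathrm{const},\qquad \ddot x=\lambda^2x,\qquad
\dot v=\lambda|x|^2+\mathrm{const},
\end{equation}
so $Q$ is geodesically complete and therefore inextendible.

\emph{$U$ is causally simple.} Since $g^{vv}=-|x|^2$, the function $v$
is temporal on $U$. It remains to show that the causal relation $\le$
of $U$ is closed. A future-directed timelike curve in $P$ can be
parametrized by $u$, and along it $dv/du>\frac12(|dx/du|^2+|x|^2)$.
Consider the integral of the right-hand side over paths from $x_1$ to
$x_2$ of duration $T>0$. This convex functional is minimized by the
path
\begin{equation}\label{eq:min}
x(s)=\frac{x_1\sinh(T-s)+x_2\sinh s}{\sinh T},
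\end{equation}
and its minimum is
\[
A_T(x_1,x_2)=H+\frac{He^{-T}-x_1\cdot x_2}{\sinh T},\qquad
H=\tfrac12\bigl(|x_1|^2+|x_2|^2\bigr).
\]
So $v$ increases along the curve by at least $A_T$. Conversely, if the
path \eqref{eq:min} avoids the origin, then any increment of $v$ not
less than $A_T$ is realized by a causal curve avoiding $x=0$. For
nonzero $x_1,x_2$ this path can meet the origin only if
$x_1\cdot x_2<0$, and in that case $A_T>H$.

Let $(a,b)\in U\times U$ lie in the closure of $\le$. Then there are
$a_k\to a$ and $b_k\to b$ with $b_k\in I^+(a_k)$. Lift them to
convergent sequences in $P$, denoted by the same letters. There are
integers $m_k$, bounded below, with $\varphi^{m_k}b_k\in I^+(a_k)$. We
may assume that $m_k=m$ is constant or that $m_k\to\infty$. Put
$\Delta=v(b)-v(a)\ge0$ and $H=\frac12(|x_a|^2+|x_b|^2)$.

Let $m_k=m$, and put $T=u(b)+m-u(a)\ge0$. The increments along a
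timelike curve satisfy $|\delta x|^2\le2\,\delta u\,\delta v$ by the
Cauchy--Schwarz inequality. So if $T=0$, then $R^mx_b=x_a$, and
$a\le b$ along a line of $\partial_v$. If $T>0$, then
$\Delta\ge A_T(x_a,R^mx_b)$, so either $a\le b$ or $\Delta>H$. If
instead $m_k\to\infty$, then $\Delta\ge H$, since $A_T\to H$ as
$T\to\infty$.

It therefore suffices to show that $\Delta\ge H$ implies $a\le b$. As
$x_a$ and $x_b$ are nonzero, the product $x_a\cdot R^mx_b$ is a
positive constant for all $m$ in some residue class modulo $4$. For
large $m$ in this class we have $A_T(x_a,R^mx_b)<H\le\Delta$, and the
path \eqref{eq:min} avoids the origin. Hence $a\le b$.

\emph{Every extension $M$ of $U$ embeds in $Q$.} Let $O\subset M$ be a
convex open set containing a point $q\in U$. Define
$\Psi\colon O\to Q$ by $\Psi=\exp_q^Q\circ(\exp_q^M)^{-1}$. By
\eqref{eq:geod}, a geodesic of $Q$ starting at $q$ can reach $x=0$ only
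if $\dot x(0)$ is proportional to $x(0)$. So all geodesics with initial
velocity outside a hyperplane of $T_qU$ stay in $U$. Hence a dense set
of points of $O$ lie in $U$ and are fixed by $\Psi$. By continuity
$\Psi$ is the identity on $O\cap U$ and is a local isometry on $O$.

It follows that $\overline U$ is open in $M$, so $U$ is dense in $M$,
and the maps $\Psi$ fit together into a local isometry $M\to Q$ that
fixes $U$. If two points had the same image, they would have disjoint
neighbourhoods $O_1,O_2$ mapped diffeomorphically onto the same open
set. Then $O_1\cap U$ and $O_2\cap U$ would be disjoint dense open
subsets of that set, which is impossible. Thus $U\subset M\subset Q$,
and the only \C-maximal \C-extension of $U$ is $Q$.
\end{proof}

The second example is a two-sided version of the Misner space, whose
extensions are known to violate distinction (see \cite{AMMNS}).

\begin{proof}[Proof of Theorem~\ref{t:sharp}(b)]
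Let $U$ be the spacetime
\[
ds^2=-d\tau^2+\sin^2\!\tau\,d\chi^2+|dx|^2,\qquad
0<\tau<\pi,\quad\chi\in S^1,\quad x\in\mathbb R^2 .
\]
The level sets of $\tau$ are Cauchy surfaces. In the coordinates
$r=-\cos\tau$ and $\psi=\chi+\artanh r$ the metric is
$(1-r^2)\,d\psi^2-2\,d\psi\,dr+|dx|^2$. On $r>-1$ this defines an
extension $W$ of $U$ across $\tau=\pi$. The two-dimensional factor has
constant curvature, so $W$ obeys every local condition that $U$ obeys.

Let $M$ be a \C-maximal \C-extension of $U$. Some future-directed
timelike curve in $M$ leaves $U$. For suppose that none does. Let
$a_k\in U$ converge to $y\in M$, and take $y'\in I^+(y)$. Then
$y'\in I^+(a_k)$ for large $k$, so $y'\in U$ and
$\tau(a_k)<\tau(y')<\pi$. Thus no sequence with $\tau\to\pi$ converges
in $M$. Gluing $W$ to $M$ along $U$ then gives a Hausdorff manifold,
which is a proper \C-extension of $M$. This is a contradiction.

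So $M$ contains a box, with graph $\Gamma$. For $p\in\Gamma$ let
$\gamma_p$ be the $x^0$-segment below $p$. It is a future-inextendible
timelike curve in $U$. Along it $\tau\to\pi$ and $|dx|<d\tau$, so $x$
tends to a limit $\xi(p)\in\mathbb R^2$, and $|x-\xi(p)|<\pi-\tau$ on
$\gamma_p$. The map $\xi$ is continuous. Indeed, choose a point of
$\gamma_p$ with $\pi-\tau<\epsilon$. For $p'$ near $p$ the segment
$\gamma_{p'}$ passes close to this point, whence
$|\xi(p')-\xi(p)|<3\epsilon$.

The past of $\gamma_p$ in $U$ is the set $\{|x-\xi(p)|<\pi-\tau\}$. It
lies in this set because $|dx|<d\tau$ on timelike curves. Conversely,
let a point $a$ satisfy $|x_a-\xi(p)|<\kappa(\pi-\tau_a)$ with
$\kappa<1$. All sufficiently late points $b\in\gamma_p$ satisfy
$|x_b-x_a|<\kappa(\tau_b-\tau_a)$. If we move uniformly from $x_a$ to
$x_b$, the curve stays timelike as long as
$|d\chi/d\tau|\le\sqrt{1-\kappa^2}/\sin\tau$. The integral of this
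bound diverges at $\tau=\pi$, so for late $b$ we can also reach the
required value of $\chi$.

Hence $I^-(p)=I^-(\gamma_p)$, taken in $M$, depends only on $\xi(p)$.
By invariance of domain, a continuous map from the three-dimensional
manifold $\Gamma$ to $\mathbb R^2$ is not injective. So $M$ is not past
distinguishing. The same argument at $\tau=0$ shows that $M$ is not
future distinguishing.
\end{proof}

\bigskip
What does this mean for the builders? Matter gives them no advantage.
Tensor fields may be included in the definition of a spacetime, and
their equations in \C. The proofs of Theorems~\ref{t:gen}
and~\ref{t:gh} are then unchanged, since every gluing preserves the
fields and the three lemmas use only the metric. On the other hand, our
extensions are in general singular, and the results say nothing about a
theory that forbids such singularities by a nonlocal postulate. Under a
`no holes' assumption, for instance, time machines do exist
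\cite{Man11}. But as long as the laws are local, a region can force
only loops that pass through the interior of its own closure, and a
globally hyperbolic region can force none.

\end{document}
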